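\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\slashed{\nabla}}
\newcommand{\p}{\partial}
\newcommand{\hp}{\hat\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{On commuting operators and separation of variables for Rarita-Schwinger fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all first order operators commuting with the Rarita-Schwinger operator in any dimension $D\ge4$, for any metric and any mass. They are spanned by the identity, the Rarita-Schwinger operator, and the operators which Michishita built from Killing-Yano and closed conformal Killing-Yano tensors. On Kerr-NUT-(A)dS backgrounds we show that those generated by the principal tensor commute with each other. We then separate the Rarita-Schwinger equation on these backgrounds for every $D\ge4$ and every mass. It reduces to a pair of first order ordinary differential equations for each non-Killing coordinate and one algebraic condition, and the eigenvalues of the commuting operators appear as separation constants.
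\end{abstract}

\section{Introduction}

The modes of a field on a curved background can be labelled by the eigenvalues of operators which commute with its wave operator. To use such quantum numbers one has to know which commuting operators exist, whether they commute among themselves, and what their joint eigenfunctions are.

For the Dirac operator these questions have been answered. The first order commuting operators correspond to odd Killing-Yano (KY) forms and even closed conformal Killing-Yano (CCKY) forms \cite{ms,bc,bk,ckk1}. On Kerr-NUT-(A)dS backgrounds \cite{clp} those generated by the principal tensor commute mutually \cite{ckk1}, and their joint eigenfunctions are the separated solutions \cite{oy,ckk2}.

Here we treat the same questions for a Dirac vector-spinor $\psi_a$, whose wave operator is
\begin{equation}
M_a{}^b=\Gamma_a{}^{cb}\nabla_c-m\Gamma_a{}^b .
\end{equation}
Michishita \cite{mi} gave first order operators commuting with $M$ for arbitrary $D$. His classification is limited to $D=4$ and concerns a simplified operator. He left open whether other operators commute with $M$, and whether his operators commute with each other. (For later work on bosonic fields see \cite{mi2}.) Separation of variables for spin $3/2$ is known in four dimensions, for the massless field \cite{guven} and recently for the massive field on Kerr \cite{tang}. For rotating black holes of arbitrary dimension it is known for spin 1 \cite{lunin,fkks} and spin 2 \cite{lz}, but to our knowledge not for spin $3/2$.

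Section 2 fixes the notation and states the results we take from \cite{mi}. In section 3 we solve the condition of commutativity for all $D\ge4$, with no assumption on the metric or on $m$, and find that the list of \cite{mi} is complete (Theorem \ref{t1}). In section 4 we prove mutual commutativity on Kerr-NUT-(A)dS (Theorem \ref{t2}). In section 5 we introduce a spinor potential, and in section 6 we use it to separate the Rarita-Schwinger equation for all $D\ge4$ and to identify the joint eigenfunctions (Theorem \ref{t3}). Section 7 is a discussion. The background is described in Appendix A, and one identity is derived in Appendix B.

\section{Preliminaries}

We use an orthonormal frame $e_a$, complex if necessary, so that $\{\Gamma_a,\Gamma_b\}=2\delta_{ab}$ in any signature. The derivative $\nabla_a$ acts on all indices, $\D=\Gamma^a\nabla_a$, and $[\nabla_a,\nabla_b]\chi=\frac14R_{abcd}\Gamma^{cd}\chi$ for a spinor $\chi$. We write $\Gamma\chi$ and $\nabla\chi$ for the vector-spinors $\Gamma_a\chi$ and $\nabla_a\chi$, and a dot for contraction. A $q$-form $X$ is identified with the matrix $\frac1{q!}X_{a_1\dots a_q}\Gamma^{a_1\dots a_q}$. With $\iota_a$ the interior product,
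\begin{equation}
\Gamma_aX=e_a\wedge X+\iota_aX,\qquad X\Gamma_a=(-1)^q(e_a\wedge X-\iota_aX).
\label{cl}
\end{equation}
Let $M=M_0-m\Sigma$ and $M_0=\sigma^c\nabla_c$, where $\Sigma_{ab}=\Gamma_{ab}$ and $(\sigma^c)_{ab}=\Gamma_a{}^c{}_b$. In terms of the Einstein tensor $G_{ab}$ we have the standard identities
\begin{equation}
M_0\Gamma\chi=(D-2)(\Gamma\D\chi-\nabla\chi),\qquad (M_0\nabla\chi)_a=\tfrac12G_{ab}\Gamma^b\chi .
\label{m0}
\end{equation}

Let $\omega$ be a $q$-form. If $q$ is odd put $p=q$ and $\tau_a=\iota_a$. If $q$ is even put $p=D-q$ and $\tau_a=e_a\wedge$. For $p\ne0,2$ define
\begin{gather}
K_a=\tau_a\omega,\qquad F_{abc}=-\frac2{p-2}\tau_a\tau_b\tau_c\,\omega,\notag\\
K_\omega=K^a\nabla_a+\frac{p}{2(p+1)}(\Gamma^a\nabla_a\omega),\notag\\
(O_\omega\psi)_a=K_\omega\psi_a+(\nabla_aK_b)\psi^b+F_{abc}\nabla^c\psi^b .
\label{op}
\end{gather}
These are extended linearly to sums of forms. For odd $D$ every even form is the same matrix as an odd form and gives the same operators, so odd forms suffice. The equation
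\begin{equation}
\nabla_{(a}K_{b)}=0
\label{ky}
\end{equation}
says that $\omega$ is an odd KY form or an even CCKY form. When it holds, $O_\omega$ is a constant multiple of the operator (5.2), (5.3) or (5.6) of \cite{mi}, and the following facts are known.
\begin{itemize}
\item[(a)] $[K_\omega,\D]=0$ on spinors \cite{bc,ckk1}.
\item[(b)] $O_\omega\Gamma\chi=\Gamma K_\omega\chi$, $\ \Gamma\cdot O_\omega\psi=K_\omega\Gamma\cdot\psi$, and $[O_\omega,\Sigma]=0$ \cite{mi}.
\item[(c)] $[O_\omega,M]$ is of order zero, and by \cite{mi} it vanishes if
\begin{equation}
R^c{}_{(a}\tau_{b)}\tau_c\,\omega=0 .
\label{ric}
\end{equation}
\end{itemize}
For odd $q$, \eqref{ric} says that $R_{ca_1}\omega^c{}_{a_2\dots a_q}$ is totally antisymmetric, and for even $q$ it says the same of the Hodge dual. These are the conditions (5.4) and (5.7) of \cite{mi}. They hold on Einstein spaces.

Now let $O=P^c\nabla_c+Q$ be any operator on vector-spinors, with smooth coefficients, which commutes with $M$. Write $P(k)=P^ck_c$, and similarly for other coefficients. The second and first order parts of $[M,O]=0$ are
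\begin{gather}
[\sigma(k),P(k)]=0,\label{c2}\\
\sigma^d\nabla_dP^c+[\sigma^c,Q]-m[\Sigma,P^c]=0.\label{c1}
\end{gather}

\section{The solution to the condition of commutativity}

Let $D\ge4$. We first solve \eqref{c2}. For a unit vector $k$, $\sigma(k)$ annihilates $k_a\chi$. On the subspace $k\cdot\psi=0$ it acts as $-\slashed k(\Gamma_a\Gamma_b-\delta_{ab})$ with $a,b$ transverse to $k$, which is diagonalizable with eigenvalues $\pm1$ and $\pm(D-2)$. So $P(k)$ preserves both subspaces:
\begin{equation}
P_{ab}(k)k^b=k_aK(k),\qquad k^aP_{ab}(k)=K(k)k_b ,
\label{long}
\end{equation}
where $K(k)=k^aP_{ab}(k)k^b/k^2$. Since $k_1K(k)$ and $k_2K(k)$ are both polynomials, $K(k)$ is linear in $k$. Then \eqref{long} means
\begin{equation}
P_{ab}(k)=\delta_{ab}K_ck^c+F_{abc}k^c
\end{equation}
with $F_{abc}$ totally antisymmetric. So far $K_c$ and $F_{abc}$ are arbitrary spinor matrices.

From here to \eqref{semi} repeated indices are not summed. As a basis of spinor matrices take the products $\gamma$ of distinct gamma matrices, with an odd number of factors if $D$ is odd. Each obeys $\gamma\Gamma_a=\epsilon_a\Gamma_a\gamma$ with signs $\epsilon_a$. The set $E=\{a:\epsilon_a=1\}$ has $p$ elements, with $p$ as in section 2, and $\tau_a\gamma$ equals $\Gamma_a\gamma$ for $a\in E$ and zero otherwise. Expand
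\[
K_c=\sum_\gamma u_c\,\Gamma_c\gamma,\qquad F_{abc}=\sum_\gamma v_{abc}\,\Gamma_a\Gamma_b\Gamma_c\gamma .
\]
The numbers $u_c$ and $v_{abc}$ depend on $\gamma$, and $v_{abc}$ is symmetric and vanishes unless its indices are distinct. After the change of variables $\psi_a\to\Gamma_a\psi_a$ we have
\[
\sigma^c=s^c\otimes\Gamma_c,\qquad P^c=-\sum_\gamma w^c\otimes\Gamma_c\gamma,
\]
with numerical $D\times D$ matrices $s^c$ and $w^c$. The entry $s^c_{ab}$ is $1$ if $a,b,c$ are distinct and $0$ otherwise, and
\[
w^c_{ab}=\epsilon_bv_{abc}\ \ (a\ne b),\qquad w^c_{aa}=\epsilon_au_c\ \ (a\ne c),\qquad w^c_{cc}=-\epsilon_cu_c .
\]
Different $\gamma$ do not mix in the coefficient of $k_ck_d$ in \eqref{c2}. For each $\gamma$ we get
\begin{gather}
s^cw^c=\epsilon_cw^cs^c,\label{n1}\\
\epsilon_dw^cs^d+s^dw^c=\epsilon_cw^ds^c+s^cw^d\qquad(c\ne d).\label{n2}
\end{gather}
On the block $a,b\neq c$, all entries of $s^c+1$ equal $1$, so $s^c$ has eigenvalues $D-2$ and $-1$. Since $D\ge4$, no two of them add up to zero. Hence \eqref{n1} gives $u_c=v_{abc}=0$ for $c\notin E$. For $c\in E$ it says that all row sums and column sums of this block of $w^c$ have a common value $t_c$. The rows inside and outside $E$ give respectively
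\begin{equation}
t_c=u_c+\sum_bv_{abc}\quad(a\in E,\ a\neq c),\qquad t_c=-u_c\quad\text{if }p<D.
\label{rows}
\end{equation}
For distinct $a,b,c,d\in E$, the $(a,b)$ entry of the left hand side of \eqref{n2} is $2t_c-2v_{abc}-v_{acd}-v_{bcd}$. Therefore
\begin{equation}
t_c-v_{abc}=t_d-v_{abd}.
\label{tv}
\end{equation}
There are two cases.
\begin{itemize}
\item $p<D$. By \eqref{rows}, $-2u_c=\sum_bv_{abc}$, which is symmetric in $a,c\in E$. So $u_c$ has one value $u$ on $E$. By \eqref{tv}, $v_{abc}$ has one value $v$ on the triples in $E$, and $(p-2)v=-2u$ if $p\ge2$. Nothing survives for $p=0,2$, and for the other $p$ we obtain the coefficients in \eqref{op} with $\omega=u\gamma$.
\item $p=D$, i.e.\ $\gamma\propto1$. By the same symmetry $t_c-u_c=\sum_bv_{abc}$ is independent of $a$ and $c$. Then \eqref{tv} gives $v_{abc}=u_a+u_b+u_c+\text{const}$, so that $\sum_bv_{abc}=(D-3)(u_a+u_c)+\text{const}$. Hence $u_c$ and $v_{abc}$ each have a single value. These two parameters give the derivative parts of $O_\gamma$ and $M$.
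\end{itemize}
Thus $O$ has the same derivative part as $O_\omega+\alpha_1M$, for a unique function $\alpha_1$ and a unique sum $\omega$ of forms with $p\ne0,2$.

Next we return to the original variables and consider \eqref{c1}. Fix $c$ and take the block $a,b\ne c$. The matrices $\sigma^c$, $P^c$ and $\nabla_dP^c$ are block diagonal, and they commute with $\Gamma_c$ and $\sigma^c$. On the block $\Sigma=-\Gamma_c\sigma^c$, so the mass term drops out, and $\sigma^d$ anticommutes with $\Gamma_c$ for $d\ne c$. The part of \eqref{c1} commuting with $\Gamma_c$ is therefore
\begin{equation}
\sigma^c\nabla_cP^c=-\tfrac12[\sigma^c,\,Q+\Gamma_cQ\Gamma_c].
\label{semi}
\end{equation}
The left hand side preserves each eigenspace of $\sigma^c$, while the right hand side has no matrix elements inside an eigenspace. So both vanish. As $\sigma^c$ is invertible on the block, $\nabla_cK_c=\nabla_cF_{abc}=0$. The direction $e_c$ is arbitrary. Hence each homogeneous part of $\omega$ obeys \eqref{ky}, and $\alpha_1$ is constant.

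By (c), the zeroth order operator $O-O_\omega-\alpha_1M$ commutes with every $\sigma(k)$. The argument used for \eqref{long} shows that it is $\delta_{ab}$ times a spinor matrix, and this matrix commutes with all $\Gamma_{abc}$. For $D\ge4$, $\epsilon_a\epsilon_b\epsilon_c=1$ for all distinct triples forces all $\epsilon_a=1$. So the matrix is a scalar function $\alpha_0$.

Finally we consider the zeroth order part. Put $O'=O_\omega+\alpha_0$ and $K'=K_\omega+\alpha_0$. By (b), $[M_0,O']=0$. Applying this to $\Gamma\chi$ and using \eqref{m0} and (b),
\[
O'\nabla\chi-\nabla K'\chi=\Gamma[K',\D]\chi .
\]
The gamma trace of this equation is $(D-1)[K',\D]\chi=0$. So $\alpha_0$ is constant by (a), and
\begin{equation}
O_\omega\nabla\chi=\nabla K_\omega\chi .
\label{grad}
\end{equation}
Now apply $[M_0,O_\omega]=0$ to $\nabla\chi$. By \eqref{m0} and \eqref{grad}, the coefficient of $\nabla^c\chi$ gives
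\[
G_a{}^b[\Gamma_b,K_c]=F_{abc}G^{bd}\Gamma_d .
\]
The right hand side is antisymmetric in $a$ and $c$. By \eqref{cl}, $[\Gamma_b,K_c]=2\tau_b\tau_c\omega$ for each homogeneous part, and different parts give forms of different ranks. Symmetrizing in $a$ and $c$ we obtain \eqref{ric} for each part separately. The converse is (c), and we have proved the following.

\begin{theorem}\label{t1}
Let $D\ge4$, and let the metric and $m$ be arbitrary. An operator of order at most one commutes with $M$ if and only if it equals
\[
O_\omega+\alpha_1M+\alpha_0 ,
\]
where $\alpha_0,\alpha_1$ are constants and $\omega$ is a sum of KY forms of odd rank and, for even $D$, CCKY forms of even rank at most $D-4$, each obeying \eqref{ric}. The data $\omega,\alpha_0,\alpha_1$ are unique.
\end{theorem}

\section{Mutual commutativity on Kerr-NUT-(A)dS}

From now on the background is the metric of Appendix A, with $D=2n+\ve\ge4$ and $\ve=0,1$. It satisfies $R_{ab}=\lambda g_{ab}$, and its principal tensor is a two-form $h$ with $\nabla_ah=e_a\wedge\xi$. The forms $h^{(j)}=h^{\wedge j}/j!$ obey $\nabla_ah^{(j)}=e_a\wedge\xi\wedge h^{(j-1)}$ and are CCKY forms. They give
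\begin{equation}
K_j=K_j^a\nabla_a+\frac{D-2j}2\,\xi\wedge h^{(j-1)},\qquad K_j^a=e^a\wedge h^{(j)},
\label{kj}
\end{equation}
and $K_0,\dots,K_{n-1}$ commute mutually on spinors \cite{ckk1}. For $0\le2j\le D-3$ the operators $O_j=O_{h^{(j)}}$ commute with $M$. The Killing vectors $\p_{\phi_r}$ preserve $h$, so their Lie derivatives commute with all these operators.

First we compute the commutator of $O_j$ with the map $(h\psi)_a=h_{ab}\psi^b$. For a vector $v$ let $Y^{ab}=e^a\wedge e^b\wedge v\wedge h^{(j)}$ and $X=v\wedge h^{(j+1)}$. From $\iota^ah\wedge h^{(j)}=\iota^ah^{(j+1)}$ and \eqref{cl},
\begin{align}
[Y,h]^{ab}&=e^a\wedge v\wedge\iota^bh^{(j+1)}-e^b\wedge v\wedge\iota^ah^{(j+1)}\notag\\
&=v^bK_{j+1}^a-v^aK_{j+1}^b-\Gamma^a\iota^bX+(\iota^aX)\Gamma^b .
\label{alg}
\end{align}
Suppose $\Gamma\cdot\psi=\nabla\cdot\psi=0$, and let $\equiv$ denote equality up to terms $\Gamma_a(\cdots)$. There are four contributions to $([O_j,h]\psi)^a$.
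\begin{itemize}
\item The first term of \eqref{op} gives $(K_j^a\xi^b-K_j^b\xi^a)\psi_b$.
\item The second term cancels this, by \eqref{alg} and $\nabla^aK_j^b=-e^a\wedge e^b\wedge\xi\wedge h^{(j-1)}$.
\item The third term, with $\nabla$ acting on $\psi$, gives $\frac2{D-2j-2}K_{j+1}^b\nabla^a\psi_b$ by \eqref{alg}.
\item The third term, with $\nabla$ acting on $h$, gives $\frac2{D-2j-2}(e^b\wedge e^a\wedge\xi\wedge h^{(j)})\psi_b$. The form in parentheses is $\nabla^aK^b_{j+1}$.
\end{itemize}
Therefore
\begin{equation}
[O_j,h]\psi\equiv\frac2{D-2j-2}\nabla(K_{j+1}^b\psi_b).
\label{oh}
\end{equation}

Next we show that the symbols $P_j(k)$ of the $O_j$ commute. This is a polynomial identity in $h_{ab}$ and $k$, so we may take them real and generic, with $k^2=1$. Let $h_\perp$ be the restriction of $h$ to $k^\perp$. The vector-spinors split into
\[
\mathcal G=\{k\chi+\Gamma\chi'\},\qquad\mathcal T=\{\psi:\ k\cdot\psi=\Gamma\cdot\psi=0\}.
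\]
By (b) and \eqref{long}, $P_j(k)$ preserves both spaces. On $\mathcal G$ it multiplies $\chi$ and $\chi'$ by $\slashed k\,h_\perp^{(j)}$, and these matrices commute. On $\mathcal T$ it commutes with $\slashed k$ and with the rotations in the eigenplanes of $h_\perp$. By \eqref{alg} it also commutes with $\bar h$, defined as $h$ followed by the projection onto $\mathcal T$.

It is enough to see that $\slashed k$, the rotations and $\bar h$ have simple joint spectrum on $\mathcal T$. Consider a joint eigenspace of $\slashed k$ and the rotations. If some rotation weight is $\pm\frac32$, it is one dimensional. Otherwise it consists of the transverse $\psi_a=c_a\Gamma_a\chi$ (no sum), where $\chi$ is a fixed spinor, $c_a$ is constant on each eigenplane, and $\sum_ac_a=0$. This space has dimension $n-1$. The map $h_\perp$ multiplies $c_a$ by an imaginary number $\ell_a$, which takes $n$ distinct values, and the projection subtracts a constant from $c_a$. So $c_a=(\ell_a-\ell)^{-1}$ is an eigenvector of $\bar h$ with eigenvalue $\ell$ whenever $\sum_a(\ell_a-\ell)^{-1}=0$. There is a root between any two neighbouring values of $\ell_a$, which gives $n-1$ distinct eigenvalues as required.

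Hence $[O_i,O_j]$ has order at most one. It commutes with $M$, so by Theorem \ref{t1} it equals $O_\omega+\alpha_1M+\alpha_0$. It annihilates every $\Gamma\chi$, by (b) and $[K_i,K_j]=0$. The term $\nabla\chi$ in \eqref{m0} then forces $\alpha_1=0$, after which $K_\omega+\alpha_0=0$ forces $\omega=0$ and $\alpha_0=0$.

\begin{theorem}\label{t2}
On Kerr-NUT-(A)dS with $D\ge4$, the operators $M$, $\p_{\phi_r}$ and $O_j$ $(0\le2j\le D-3)$ commute mutually.
\end{theorem}

\section{A spinor potential}

The equation $M\psi=0$ follows from
\begin{equation}
\Gamma\cdot\psi=0,\qquad(\D+m)\psi_a=0,
\label{rs}
\end{equation}
which also imply $\nabla\cdot\psi=0$. It is equivalent to \eqref{rs} unless
\[
\Delta=\lambda+\frac{4(D-1)}{(D-2)^2}m^2
\]
vanishes. For $\Delta=0$ there is a gauge symmetry $\delta\psi=\nabla\eta+\frac m{D-2}\Gamma\eta$, and \eqref{rs} is a gauge fixed form (see section 6 of \cite{mi}).

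For a spinor $\chi$ define
\[
(\Phi\chi)_a=(\D-m)\Gamma_a\chi=2\nabla_a\chi-\Gamma_a(\D+m)\chi,\qquad\cB=\D^2-m^2+\lambda .
\]
From $\D\nabla_a\chi=\nabla_a\D\chi+\frac\lambda2\Gamma_a\chi$ and $\nabla_ah=e_a\wedge\xi$ we get, for all $\chi$ and $\psi$,
\begin{equation}
(\D+m)\Phi\chi=\Gamma\cB\chi,\qquad([\D,h]\psi)_a=\Gamma_a\,\xi\cdot\psi-\xi_a\,\Gamma\cdot\psi .
\label{two}
\end{equation}
Let $B(z)=(z+h)^{-1}$ be the polarization tensor used for vector fields in \cite{lunin,fkks}. For a constant $\beta\ne0$ our ansatz is
\begin{equation}
\psi=B(\beta)\Phi\chi .
\label{ans}
\end{equation}
Applying $\D+m$ to $(\beta+h)\psi=\Phi\chi$ and using \eqref{two}, we see that \eqref{ans} solves \eqref{rs} if and only if
\begin{equation}
\Gamma\cdot\psi=0,\qquad\cB\chi=\xi\cdot\psi .
\label{pot}
\end{equation}

For $\Delta\ne0$ this ansatz is the eigenvalue equation of a symmetry operator, analogous to the one found for massive spin 2 on Kerr in \cite{ds}. Put $m'=Dm/(D-2)$ and $\mathcal C=\Gamma\cdot\Phi=-(D-2)(\D+m')$, so that
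\begin{equation}
\cB+\frac1{D-2}(\D-m')\,\mathcal C=\Delta .
\label{bez}
\end{equation}
Let $\psi$ be any solution of \eqref{rs}, and let $\rho=\Gamma\cdot h\psi$. By \eqref{two}, $(\D^2-m^2)h\psi=\Phi(\xi\cdot\psi)$. The Lichnerowicz formula gives $\Gamma\cdot\D^2\varphi=(\D^2+\lambda)\Gamma\cdot\varphi$ for any vector-spinor $\varphi$, and hence $\cB\rho=\mathcal C\,\xi\cdot\psi$. Together with \eqref{bez} this shows that the equations $\mathcal C\chi=\rho$, $\cB\chi=\xi\cdot\psi$ have exactly one solution,
\[
\chi_\psi=\frac1\Delta\Big[\xi\cdot\psi+\frac1{D-2}(\D-m')\rho\Big].
\]
By \eqref{two} the second order operator
\begin{equation}
H\psi=\Phi\chi_\psi-h\psi
\end{equation}
therefore maps solutions of \eqref{rs} to solutions. If $H\psi=\beta\psi$, then \eqref{ans} holds with $\chi=\chi_\psi$. Conversely \eqref{ans} and \eqref{pot} give $\mathcal C\chi=\rho$ and hence $\chi=\chi_\psi$. So for $\Delta\ne0$, \eqref{ans} is a bijection from the solutions of \eqref{pot} onto the solutions of \eqref{rs} with $H\psi=\beta\psi$.

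\section{Separated solutions for arbitrary $D$}

We solve \eqref{pot} for spinors with $\p_{\phi_r}\chi=iL_r\chi$, in a coordinate box where $x_\mu$, $X_\mu$, $U_\mu$ and $N=\prod_\mu(\beta^2+x_\mu^2)$ do not vanish. Greek indices run over $1,\dots,n$ and are never summed implicitly. Define
\begin{equation}
L(t)=\sum_{r=0}^{n-1+\ve}L_rt^{n-1-r},\qquad T(-x^2)=xX_\mu'(x)-(1-\ve)X_\mu(x).
\end{equation}
By \eqref{X}, $T$ does not depend on $\mu$.

First we rewrite \eqref{pot} with generating functions. Let $J_\mu=\Gamma_{\hat\mu}\Gamma_\mu$ and $y_\mu=x_\mu J_\mu$. These matrices commute, and $y_\mu^2=-x_\mu^2$. With $y_{\hat\mu}=y_\mu$ and $y_0=0$ we have $\Gamma\cdot B(z)\psi=\sum_a(z-y_a)^{-1}\Gamma_a\psi_a$, and
\begin{equation}
\pi(z)=\prod_\mu(z-y_\mu)=\sum_jz^{n-j}h^{(j)},\qquad\sum_jz^{n-1-j}K_j^a\psi_a=\pi(z)\,\Gamma\cdot B(z)\psi .
\label{gen}
\end{equation}
Put $\hp=\p_z+\ve/(2z)$ and $\Xi(z)=z^{-1}\xi\wedge\pi(z)=\pi(z)\,\Gamma\cdot B(z)\xi$. Using \eqref{kj} for all $j\le n+1$,
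\begin{equation}
\cK(z)=\sum_{j=0}^{n+1}z^{n-1-j}K_j=\pi(z)\,\Gamma\cdot B(z)\nabla+\hp\Xi(z).
\label{Kz}
\end{equation}
For even $D$, $K_n=K_{n+1}=0$. For odd $D$ the top form $\zeta=\xi\wedge h^{(n)}$ is a number with $\zeta^2=(-1)^nC$, and $K_n=(\zeta/C)\p_{\phi_n}$, $K_{n+1}=-\zeta/2$. We introduce
\begin{align}
\cW(z)&=(\beta-z)\cK(z)+\Xi(z)+\pi(z)(\D+m)\label{W}\\
&=mz^n+\sum_{j=0}^{n-1}\cW_jz^j+\ve\Big(\frac{\beta K_n+\frac32\zeta}z-\frac{\beta\zeta}{2z^2}\Big),\label{Wexp}
\end{align}
where the second line defines $n$ operators $\cW_j$. All other coefficients act as numbers. Then, for $\psi$ given by \eqref{ans},
\begin{gather}
\tfrac12\pi(z)\,\Gamma\cdot B(z)\Phi\chi=\big[(\beta-z)\hp\cK(z)-\hp\cW(z)\big]\chi,\label{idA}\\
N(\cB\chi-\xi\cdot\psi)=\big[T(\beta^2)-4i\beta L(\beta^2)-(-1)^n\cW(-\beta)\cW(\beta)\big]\chi .\label{idB}
\end{gather}
Since $\pi(z)\,\Gamma\cdot B(z)\Gamma=2\hp\pi(z)$, both sides of \eqref{idA} equal $[\cK-\hp\Xi-(\hp\pi)(\D+m)]\chi$. The identity \eqref{idB} is derived in Appendix B. So \eqref{pot} says that $\chi$ is annihilated by $\hp\cW(\beta)$ and by the bracket in \eqref{idB}. Both are polynomials in the $\cW_j$ with constant coefficients.

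Next we diagonalize the $\cW_j$. As in Sklyanin's method \cite{skl} we substitute $z=y_\mu$, with the powers of $y_\mu$ on the left. Let $V_\mu=\prod_{\nu\ne\mu}(y_\mu-y_\nu)$. In the notation of Appendix A,
\[
\Xi(y_\mu)=V_\mu\theta_\mu,\qquad\hp\Xi(y_\mu)=V_\mu\Big[\Upsilon_\mu+\Big(\sum_{\nu\ne\mu}\frac1{y_\mu-y_\nu}+\frac\ve{2y_\mu}\Big)\theta_\mu\Big].
\]
The first term of \eqref{Kz} becomes $V_\mu(\Gamma_\mu\nabla_\mu+\Gamma_{\hat\mu}\nabla_{\hat\mu})$. When we insert \eqref{conn}, $\Upsilon_\mu$ cancels and
\begin{gather}
\cK(y_\mu)=V_\mu\theta_\mu\Big[J_\mu d_\mu+\frac{iL(-x_\mu^2)}{X_\mu}-\frac12\sum_{\nu\ne\mu}\frac1{y_\mu+y_\nu}\Big],\label{Ky}\\
d_\mu=\p_{x_\mu}+\frac{X_\mu'}{4X_\mu}+\frac\ve{2x_\mu},\qquad
\cW(y_\mu)=(\beta-y_\mu)\cK(y_\mu)+V_\mu\theta_\mu .\notag
\end{gather}

We use the basis in which the Dirac equation separates \cite{oy,ckk2}. The matrices $\Theta_\mu=i^{1-n}V_\mu\theta_\mu/\sqrt{X_\mu}$ commute with each other, square to $1$, and reverse the sign of $J_\mu$ only. Let $\Omega$ be $\prod_{\mu<\nu}(x_\mu+x_\nu)^{-1/2}$ times a constant spinor on which all $J_\mu=i$. For $s\in\{+,-\}^n$ put $\Omega_s=\big(\prod_{\mu:\,s_\mu=-}\Theta_\mu\big)\Omega$. By induction on the number of factors, $\Omega_s$ is $\prod_{\mu<\nu}(s_\mu x_\mu+s_\nu x_\nu)^{-1/2}$ times a constant spinor on which $J_\mu=is_\mu$. Its derivative cancels the last term of \eqref{Ky}.

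In this basis $\cW(y_\mu)$ therefore acts only on the variables $x_\mu$ and $s_\mu$. For
\begin{equation}
\chi=e^{i\sum_rL_r\phi_r}\sum_s\Big(\prod_\mu f_\mu^{s_\mu}(x_\mu)\Big)\Omega_s
\label{sep}
\end{equation}
and a numerical Laurent polynomial $W(z)$, the equation $\cW(y_\mu)\chi=W(y_\mu)\chi$ becomes
\begin{equation}
i^{n+1}\sqrt{X_\mu}\Big[(x_\mu\mp i\beta)\Big(d_\mu\pm\frac{L(-x_\mu^2)}{X_\mu}\Big)-1\Big]f_\mu^\pm=W(\mp ix_\mu)f_\mu^\mp .
\label{ode}
\end{equation}
If $W$ has the same numerical coefficients as \eqref{Wexp}, then $\cW-W$ is a polynomial of degree less than $n$. The Vandermonde matrix $(y_\mu^j)$ is invertible, so the $n$ equations at $z=y_\mu$ are equivalent to $\cW(z)\chi=W(z)\chi$. Their solution space is the tensor product of those of \eqref{ode} and has dimension $2^n$.

The $\cW_j$ commute, by the argument of \cite{er}. Indeed $\sum_jy_\mu^j\cW_j$ acts only on $x_\mu$ and $s_\mu$, so for $\nu\ne\mu$ it commutes with $y_\nu$ and with $\sum_jy_\nu^j\cW_j$. This gives $\sum_{i,j}y_\mu^iy_\nu^j[\cW_i,\cW_j]=0$, which holds trivially for $\mu=\nu$, and we invert the Vandermonde matrix again.

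We now take
\begin{equation}
W(z)=\sum_{j=0}^{n-1+2\ve}\kappa_j\Big(\beta-\frac{D-2j-2}{D-2j}\,z\Big)z^{n-1-j},
\label{Wnum}
\end{equation}
where $\kappa_1,\dots,\kappa_{n-1}$ are constants, $\kappa_0=-m'$, and for odd $D$, $\kappa_n=i\zeta L_n/C$ and $\kappa_{n+1}=-\zeta/2$. This has the numerical coefficients of \eqref{Wexp}, and
\begin{equation}
\hp W(z)=(\beta-z)\sum_j\frac{D-2j-2}2\,\kappa_jz^{n-2-j}.
\label{dW}
\end{equation}
So the first equation of \eqref{pot} holds automatically, and the second reduces to
\begin{equation}
(-1)^nW(\beta)W(-\beta)=T(\beta^2)-4i\beta L(\beta^2).
\label{pol}
\end{equation}

Next we find the action of $O_j$. Let $\chi$ be any solution of \eqref{pot} with the given $L_r$. By (b), \eqref{grad} and \eqref{oh},
\[
(\beta+h)O_j\psi\equiv2\nabla\chi_j,\qquad\chi_j=K_j\chi-\frac{K_{j+1}^a\psi_a}{D-2j-2}.
\]
By \eqref{gen}, $\frac12(D-2j-2)\chi_j$ is the coefficient of $z^{n-2-j}$ in
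\begin{equation}
\hp\cK(z)\chi-\tfrac12\pi(z)\,\Gamma\cdot B(z)\psi=\frac{\hp\cW(z)\chi}{\beta-z}.
\label{quot}
\end{equation}
This equality follows from $(\beta-z)B(z)B(\beta)=B(z)-B(\beta)$, $\Gamma\cdot\psi=0$ and \eqref{idA}. Thus $\chi_j$ is a constant combination of $\chi$ and the $\cW_i\chi$, and it solves \eqref{pot} because the $\cW_i$ commute. Then $O_j\psi-B(\beta)\Phi\chi_j$ is gamma traceless and of the form $B(\beta)\Gamma\chi'$. Since $\Gamma\cdot B(\beta)\Gamma=\sum_a(\beta-y_a)^{-1}$ is invertible on a dense set, $\chi'=0$ and
\begin{equation}
O_j\psi=B(\beta)\Phi\chi_j .
\label{act}
\end{equation}
For the separated solutions \eqref{dW} gives $\chi_j=\kappa_j\chi$, and so $O_j\psi=\kappa_j\psi$.

Conversely let $\Delta\ne0$, and let a solution $\psi$ be a joint eigenfunction of $\p_{\phi_r}$, $O_j$ and $H$, with eigenvalues $iL_r$, $\kappa_j$ and $\beta\neq0$. By section 5 it has a unique potential $\chi$, and \eqref{act} gives $\chi_j=\kappa_j\chi$. For odd $D$ the two remaining coefficients of \eqref{quot} are fixed by the negative powers in \eqref{Wexp}. Hence $\hp(\cW-W)\chi=0$. For odd $D$, $\hp$ is injective on Laurent polynomials, so $\cW\chi=W\chi$. For even $D$, $\chi$ is an eigenspinor of all $\cW_j$ except possibly $\cW_0$. By \eqref{idB} it is annihilated by the quadratic polynomial in $\cW_0$ obtained from \eqref{pol} by $\beta\kappa_{n-1}\to\cW_0$. If the roots are distinct, $\chi$ splits into eigenspinors for the two roots.

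Finally let $\Delta=0$, and ask whether $\psi$ is pure gauge. Write $\langle\eta\rangle$ for the coefficient of $\Omega$ in a spinor $\eta$. We have $\langle(\Gamma_\mu+i\Gamma_{\hat\mu})\eta\rangle=0$, and \eqref{conn} gives
\[
\langle(\nabla_\mu+i\nabla_{\hat\mu})\eta\rangle=\sqrt{Q_\mu}\,\mathcal D_\mu\langle\eta\rangle,\qquad
\mathcal D_\mu=\p_{x_\mu}-\frac{X_\mu'}{4X_\mu}+\frac i{X_\mu}\sum_r(-x_\mu^2)^{n-1-r}\p_{\phi_r}.
\]
If $\psi\equiv\nabla\eta$, then \eqref{ans} implies $(\beta-ix_\mu)\mathcal D_\mu\langle\eta\rangle=2\mathcal D_\mu\langle\chi\rangle$. The $\mathcal D_\mu$ commute and $x_1\ne x_2$, so $\mathcal D_1\mathcal D_2\langle\chi\rangle=0$. Unless $W$ vanishes identically, \eqref{ode} lets us prescribe each $f_\mu^+$ and its derivative freely at a generic point, and this condition fails for generic data. We summarize these results.

\begin{theorem}\label{t3}
On Kerr-NUT-(A)dS with $D\ge4$ and any $m$, let $L_r$, $\kappa_1,\dots,\kappa_{n-1}$ and $\beta\ne0$ satisfy \eqref{pol}, with $W$ given by \eqref{Wnum}, and let $f_\mu^\pm$ solve \eqref{ode}. Then the following hold in the coordinate box.
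\begin{itemize}
\item The field given by \eqref{ans} and \eqref{sep} satisfies $M\psi=0$, $\p_{\phi_r}\psi=iL_r\psi$, and $O_j\psi=\kappa_j\psi$ for $0\le2j\le D-3$.
\item If $\Delta\ne0$, these fields span a space of dimension $2^n$ on which $H=\beta$. Every solution which is a joint eigenfunction of $\p_{\phi_r}$, $O_j$ and $H$ with $\beta\ne0$ is a linear combination of such fields. For even $D$ the last statement assumes that \eqref{pol} has two distinct roots $\kappa_{n-1}$, and both are used.
\item If $\Delta=0$ and $W$ is not identically zero, generic solutions of \eqref{ode} give fields which are not pure gauge.
\end{itemize}
\end{theorem}

\section{Discussion}

Theorem \ref{t1} answers the first question of \cite{mi} for first order operators, and Theorem \ref{t2} answers the second for Kerr-NUT-(A)dS. The restriction $D\ge4$ is needed. For $D=3$, $\Gamma_{abc}$ is proportional to the unit matrix, so every constant spinor matrix commutes with the massless operator in flat space.

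For even $D$, Theorem \ref{t1} shows that the Dirac symmetry operator $K_{n-1}$ has no first order extension commuting with $M$, because $h^{(n-1)}$ has $p=2$. In particular the principal tensor of Kerr gives no such operator. For $\Delta\neq0$ the missing quantum number is supplied by $H$.

For odd $D$, \eqref{Wnum} gives
\[
W(\beta)=\frac\zeta\beta+2\kappa_n+\frac23\kappa_{n-1}\beta+\dots,\qquad W(-\beta)=-\frac{2\zeta}\beta+\frac43\kappa_{n-1}\beta+\dots,
\]
so the terms of order $\beta^{-2}$, $\beta^{-1}$ and $\beta^0$ cancel in \eqref{pol}. After division by $\beta$ we are left with an equation of degree $D-2$ whose leading coefficient is $-\Delta$. This agrees with the fact that a massive spin $3/2$ field has $D-2$ times as many polarizations as a Dirac field. The degree drops exactly when the gauge symmetry appears.

Theorem \ref{t3} is local. We have not imposed boundary conditions, and we have not shown that every solution can be expanded in joint eigenfunctions. Backgrounds with equal rotation parameters require a limit which we have not studied. We also have not matched the case $D=4$, $\lambda=0$ to the variables of \cite{tang}.

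\appendix
\section{Kerr-NUT-(A)dS metrics}

The coordinates are $x_\mu$ $(\mu=1,\dots,n)$ and $\phi_r$ $(r=0,\dots,n-1+\ve)$. The metric \cite{clp} is defined by the orthonormal frame
\begin{gather}
e_\mu=\sqrt{Q_\mu}\,\p_{x_\mu},\qquad e_{\hat\mu}=\frac{\sqrt{Q_\mu}}{X_\mu}\sum_r(-x_\mu^2)^{n-1-r}\p_{\phi_r},\qquad e_0=\frac{\sqrt S}C\p_{\phi_n},\label{frame}\\
Q_\mu=\frac{X_\mu}{U_\mu},\qquad U_\mu=\prod_{\nu\ne\mu}(x_\nu^2-x_\mu^2),\qquad S=\frac C{\prod_\mu x_\mu^2},\\
X_\mu=\sum_{r=\ve}^nc_rx_\mu^{2r}-2b_\mu x_\mu^{1-\ve}-\frac{\ve C}{x_\mu^2}.\label{X}
\end{gather}
The vector $e_0$ and the constant $C\neq0$ occur only for odd $D$. These are the conventions of \cite{ckk2}, with $C=-c$. The Lorentzian metrics are obtained by taking $x_n$ imaginary and continuing the parameters, which does not affect our formulas. The Lie derivative along $\p_{\phi_r}$ is the partial derivative of frame components. One has $\lambda=(-1)^n(D-1)c_n$ \cite{hhoy}, and
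\[
h=\sum_\mu x_\mu e_\mu\wedge e_{\hat\mu},\qquad\xi=\sum_\mu\theta_\mu+\ve\theta_0,\qquad\theta_\mu=\sqrt{Q_\mu}\,\Gamma_{\hat\mu},\qquad\theta_0=\sqrt S\,\Gamma_0 .
\]
Inserting the connection forms (2.3) and (3.2) of \cite{hhoy} into the spinor derivative, and using $y_\nu\Gamma_{\hat\nu}=-x_\nu\Gamma_\nu$, we obtain
\begin{equation}
\begin{split}
\nabla_\mu&=e_\mu-\tfrac12\Gamma_\mu\Upsilon_\mu,\\
\nabla_{\hat\mu}&=e_{\hat\mu}-\tfrac12\Gamma_{\hat\mu}\Upsilon_\mu+\sqrt{Q_\mu}\Big(J_\mu\frac{X_\mu'}{4X_\mu}+\frac12\sum_{\nu\ne\mu}\frac1{y_\mu+y_\nu}\Big),
\end{split}
\label{conn}
\end{equation}
where $\Upsilon_\mu=\sum_{\nu\ne\mu}(y_\mu-y_\nu)^{-1}\theta_\nu+\ve y_\mu^{-1}\theta_0$. On functions of the $x_\mu$ the Laplacian is
\begin{equation}
\Box f=\sum_\mu U_\mu^{-1}x_\mu^{-\ve}\p_{x_\mu}(x_\mu^\ve X_\mu\p_{x_\mu}f).
\label{box}
\end{equation}

\section{Derivation of \eqref{idB}}

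Let $u=(\beta+h)^{-1}\xi$ and $v=(\beta-h)^{-1}\xi$, regarded also as spinor matrices. From \eqref{frame} and partial fractions in $\beta^2$,
\begin{equation}
v-u=d\log N,\qquad u+v=\frac{2\beta}N\,l,\qquad l=\sum_r\beta^{2(n-1-r)}\p_{\phi_r}.
\label{uv}
\end{equation}
We have $\xi\cdot\psi=2v^a\nabla_a\chi-v(\D+m)\chi$. Since $\D\circ u=du+\nabla\cdot u+2u^a\nabla_a-u\D$,
\begin{align}
\cB\chi-\xi\cdot\psi={}&(\D-m+u+v)(\D+m+u)\chi\notag\\
&-\big[2(u+v)^a\nabla_a+du+v\wedge u\big]\chi\notag\\
&+\big[\lambda-\nabla\cdot u-u\cdot(u+v)\big]\chi .
\label{three}
\end{align}
We evaluate the three lines in turn.

By \eqref{W}, $\D+m+u=\pi(\beta)^{-1}\cW(\beta)$, and $\pi(\beta)^{-1}=(-1)^nN^{-1}\pi(-\beta)$. Moving $N^{-1}$ to the left with \eqref{uv}, the first line becomes
\[
(-1)^nN^{-1}(\D-m+2u)\,\pi(-\beta)\cW(\beta)\chi .
\]
From $\Gamma^a\pi=2e^a\wedge\pi-\pi\Gamma^a$ and $\Gamma^a\nabla_ah^{(j)}=(D-2j+1)\xi\wedge h^{(j-1)}$ we get
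\[
\D\circ\pi(z)=2z\cK(z)+\Xi(z)-\pi(z)\D .
\]
Also $u\,\pi(-\beta)=-\Xi(-\beta)$, because $\Gamma_a$ reverses the sign of $y_a$. Hence $(\D-m+2u)\circ\pi(-\beta)=-\cW(-\beta)$, and the first line is $-(-1)^nN^{-1}\cW(-\beta)\cW(\beta)\chi$.

By \eqref{uv}, $du=\frac12d(u+v)=\beta N^{-1}dl-v\wedge u$. So the second line is $-4\beta N^{-1}(l^a\nabla_a+\frac14dl)\chi$. The operator in parentheses is the Lie derivative along the Killing vector $l$, and we obtain $-4i\beta N^{-1}L(\beta^2)\chi$.

In the third line $\nabla\cdot(u+v)=0$ and $u\cdot u=v\cdot v$. With \eqref{box} the bracket becomes
\[
\lambda+\tfrac12\Box\log N-\tfrac12(u+v)^2=\lambda+\sum_\mu\frac{T(-x_\mu^2)}{U_\mu(\beta^2+x_\mu^2)}-\frac{2\ve S}{\beta^2}.
\]
Since $T(t)=\lambda t^n+\dots-2\ve C/t$, this is the partial fraction expansion of $T(\beta^2)/N$. The sum of the three lines of \eqref{three} gives \eqref{idB}.

\end{document}
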